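# Deterministic Page Migration: A 3.9033-Competitive Algorithm and a Lower Bound of 2 + √3

Claude

*Autonomous unpublished manuscript*

## Abstract

We consider deterministic online algorithms for Page Migration in general metric spaces, where moving the page is $D$ times as expensive as serving a request. For large $D$, the optimal competitive ratio was known to lie between $3+\varepsilon$, for a tiny constant $\varepsilon$, and $4$. We improve both bounds. No deterministic algorithm has ratio below $2+\sqrt3-O(1/D)$, where $2+\sqrt3>3.732$. A new algorithm, Plan-And-Replay (PAR), has ratio at most $3.9033+O(1/D)$.

## 1 Introduction

**The Page Migration problem.** In the online *Page Migration* problem of Black and Sleator [6], also called File Migration, a page is stored at one point of a metric space. Requests arrive at points of the space, and each costs its distance to the page. After a request, the algorithm may move the page, paying $D$ times the distance moved. Its *competitive ratio* compares its cost with that of an optimal offline solution.

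**The two-point bound and general metrics.** On two points the optimal deterministic ratio is $3$ [6]. The two-point game is also List Update on two items, with partial access costs and swaps of cost $D$, and List Update with paid swaps has the same lower bound of $3$ [12]. For both problems, the basic question is how far the true ratio lies from this bound. Basiak et al. [4] raised it for List Update, obtained ratio $3.3904$ for unit swap costs, and asked about larger swap costs. We study the question for Page Migration, for large move costs.

Black and Sleator conjectured that ratio $3$ is attainable in every metric space. Chrobak et al. [7] refuted this for $D=1$. For large $D$, the best lower bound we know of is Matsubayashi's $3+\varepsilon$, with a tiny absolute constant $\varepsilon$ [11]. The upper bound went from $7$ [2] to $4.086$ [3], and then to $4$, for $D$ divisible by four, in the work of Bienkowski, Byrka and Mucha [5].

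**Our main results.** Let $\rho(D)$ be the infimum of all $c$ such that every finite metric space admits a $c$-competitive deterministic algorithm.

**Theorem 1.** *For every $D\ge1$ and every phase length $k\ge1$, algorithm PAR is $R(k,D)$-competitive in every finite metric space, where*
$$R(k,D)=\max\left\{3+\frac{2D}{k},\;\; 1+\frac kD+\frac{k}{k+D}+\frac1{2D}\right\}.$$
*Consequently $\rho(D)\le 3.9033+1.6/D$. Moreover, $\rho(D)\le4$ for all $D\ge2$, and $\rho(D)<4$ for all $D\ge5$.*

**Theorem 2.** *For every $D\ge2$ we have $\rho(D)\ge L_D$, where $L_D$ is the larger root of*
$$L+\frac1L=4-\frac1D .$$
*In particular, $\rho(D)\ge 2+\sqrt3-O(1/D)$.*

| $D$ | 2 | 3 | 5 | 10 | 100 | $\to\infty$ |
|---|---|---|---|---|---|---|
| lower bound | 3.186 | 3.369 | 3.515 | 3.624 | 3.721 | 3.732 |
| upper bound | 4 | 4 | 3.988 | 3.938 | 3.905 | 3.904 |

For large $D$, the gap between the bounds shrinks from almost $1$ to less than $0.172$, and the true ratio is much closer to $4$ than to $3$. Theorem 2 holds for all deterministic algorithms, on a finite graph that is fixed in advance.

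**Technical challenges and new ideas.** The earlier algorithms [2, 3, 5] work in phases. They keep the page still during a phase and then move it to some kind of center of the recent requests. With phases of fixed length, such algorithms cannot beat $3.847$ [3]. They cannot beat $4.086$ if the adversary may replace the graph between phases [5]. Those two lower bounds offer many candidate centers and let the adversary use one that the algorithm did not pick. We borrow this idea.

The difficulty is to make it work on one graph and against algorithms that may move at any time. We give every possible history of the game its own private copy of the offline positions. Different copies meet only at request points. The algorithm can enter a copy that fits the past, but the next request makes this copy obsolete. It then pays about three times the offline cost for serving requests, and a fixed fee for every change of copy. Balancing these costs against the movement of the adversary gives $2+\sqrt3$.

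The construction also suggests what a better algorithm should do. Changing the copy is expensive, but moving inside one copy carries no fee. So PAR chooses an entire *trajectory* at the end of a phase. The trajectory is optimal for a weighted version of the phase just finished, and PAR replays it slowly during the next phase. Phases have fixed length, but the page moves within them, so the barriers of [3, 5] do not apply.

If the trajectory is forced to be constant, PAR becomes the algorithm Move-To-Local-Min of Bartal, Charikar and Indyk [3], up to the choice of phase length. We keep their weighting of requests and their method of bounding the potential through the requests. PAR may visit points that were never requested, and Appendix A shows that this is necessary to get below $4$.

**Related work.** Ratio $3$ is attainable deterministically on trees and uniform metrics [6]. For $D=1$, the ratio in general metrics lies between roughly $3.164$ and $3.414$ [10], and a better upper bound is known for rings [8].

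Westbrook [13] gave a randomized $3$-competitive algorithm against adaptive online adversaries. He also gave one whose ratio against oblivious adversaries tends to $(3+\sqrt5)/2$. On trees, the optimal randomized ratio is $2+1/(2D)$ [7]. For List Update with swap cost $d$, see [1, 4, 12].

Optimizing a trajectory over a block of steps is standard in online optimization with lookahead; see, e.g., [9]. PAR has no lookahead, and it executes a trajectory computed for requests that have already been served.

## 2 Preliminaries

**Model.** We are given a finite metric space $(X,d)$, an integer $D\ge1$, and a starting point $a_1\in X$. In step $t$, a request $r_t\in X$ arrives while the page is at $a_t$. The algorithm pays $d(a_t,r_t)$. It then chooses $a_{t+1}$ and pays $D\cdot d(a_t,a_{t+1})$.

An algorithm ALG is *$c$-competitive* if $\mathrm{ALG}(\sigma)\le c\cdot\mathrm{OPT}(\sigma)+b$ for all inputs $\sigma$. Here OPT is an optimal offline algorithm, and $b$ may depend on the space and on $D$. Our upper bound holds with $b=0$. Our lower bound holds for every $b$.

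**Notation.** We write $o_t$ for the point from which OPT serves $r_t$, and put
$$s_t=d(o_t,r_t),\qquad m_t=d(o_t,o_{t+1}).$$
The cost of OPT in step $t$ is $s_t+Dm_t$. We repeatedly use the triangle inequality in the form
$$d(o_i,o_j)\le\sum_{\ell=i}^{j-1}m_\ell\qquad\text{for } i\le j. \tag{1}$$

## 3 Algorithm Plan-And-Replay

PAR splits the input into *phases* of $k$ steps. A *plan* is a sequence $x=(x_1,\dots,x_k)$ of points. To *execute* it in a phase means to serve the $j$-th request of the phase from $x_j$. In the first phase, PAR executes the plan that stays at $a_1$.

**Weights.** Let $\beta=(k+D)/k$. We partition the interval $(0,k+D]$ in two ways. The first partition has one part for each request of a phase:
$$I_i=\big((i-1)\beta,\;i\beta\big]\qquad(1\le i\le k).$$
The second has one part for each position of a plan:
$$J_j=(j-1,\;j]\quad(1\le j<k),\qquad J_k=(k-1,\;k+D].$$
Let $w_j=|J_j|$ and $\gamma_{ij}=|I_i\cap J_j|$, where $|\cdot|$ denotes length. Then
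$$\sum_j\gamma_{ij}=\beta,\qquad \sum_i\gamma_{ij}=w_j. \tag{2}$$
Every position of a plan has weight $1$ because it serves one request. The last position has an extra weight $D$ because the following plan starts from it.

**Choosing the next plan.** Suppose PAR has executed plan $x$ on the requests $r_1,\dots,r_k$ of a phase. For a plan $y$, define
$$\mathrm{move}(y)=D\cdot d(x_k,y_1)+D\sum_{j=1}^{k-1}d(y_j,y_{j+1}),\qquad \mathrm{fit}(y)=\sum_{i,j}\gamma_{ij}\,d(y_j,r_i).$$
Right after serving $r_k$, PAR picks a plan $y$ minimizing $\mathrm{move}(y)+\mathrm{fit}(y)$, with ties broken arbitrarily. It moves to $y_1$ and executes $y$ in the next phase.

The plan depends only on past requests. It is a shortest path in a graph with $k$ layers of $|X|$ vertices, so it can be found in time $O(k|X|^2)$.

## 4 Analysis of Plan-And-Replay

We fix a complete phase and number its steps $1,\dots,k$. Thus $o_{k+1}$ is the position of OPT when the next phase begins. Let $x$ be the plan executed in this phase, and let $y$ be the plan chosen at its end. Put
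$$S=\sum_{i=1}^k s_i,\qquad M=\sum_{\ell=1}^k m_\ell,$$
so that OPT pays $S+DM$ in the phase.

We charge all moves of a plan to the phase in which it is chosen. The cost charged to our phase is therefore
$$C=\sum_{i=1}^k d(x_i,r_i)+\mathrm{move}(y).$$
The potentials at the beginning and at the end of the phase are
$$\Phi=\sum_{j=1}^k w_j\,d(x_j,o_1),\qquad \Phi'=\sum_{j=1}^k w_j\,d(y_j,o_{k+1}).$$

### 4.1 A Reference Plan

We bound the value of $y$ by comparing it with a slowed-down copy of the trajectory of OPT. For $1\le\ell\le k$, let
$$c_\ell=\begin{cases}D+\frac12&\text{if }\beta\ell<k-\frac12,\\[2pt] k+D-\beta\ell&\text{otherwise.}\end{cases}$$

**Lemma 3.** $\;\mathrm{move}(y)+\mathrm{fit}(y)\le D\cdot d(x_k,o_1)+\beta S+\sum_{\ell=1}^k c_\ell\, m_\ell$.

*Proof.* Let $\iota(j)$ be the index for which $j-\frac12\in I_{\iota(j)}$. The function $\iota$ is nondecreasing, and
$$\iota(j)\le\ell\iff j-\tfrac12\le\beta\ell. \tag{3}$$
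Define the plan $y^*$ by $y^*_j=o_{\iota(j)}$. Since $y$ is a minimizer, it suffices to prove the bound for $y^*$.

By (1) and the monotonicity of $\iota$,
$$\mathrm{move}(y^*)\le D\cdot d(x_k,o_1)+D\sum_{\ell<\iota(k)}m_\ell .$$
Next, $d(y_j^*,r_i)\le d(o_{\iota(j)},o_i)+s_i$. By (1) and (2),
$$\mathrm{fit}(y^*)\le\beta S+\sum_{\ell=1}^k Z_\ell\, m_\ell ,$$
where $Z_\ell$ is the sum of $\gamma_{ij}$ over all pairs $(i,j)$ such that exactly one of $i$ and $\iota(j)$ is at most $\ell$.

By the definition of $\gamma_{ij}$, the number $Z_\ell$ is the length of the symmetric difference of the sets
$$\bigcup_{i\le\ell}I_i=(0,\beta\ell]\qquad\text{and}\qquad\bigcup_{j:\ \iota(j)\le\ell}J_j .$$
There are two cases.

- Suppose $\beta\ell<k-\frac12$. By (3), we have $\ell<\iota(k)$, and the second set is $(0,\lfloor\beta\ell+\frac12\rfloor]$. So $Z_\ell\le\frac12$, and the total coefficient of $m_\ell$ is at most $D+\frac12$.
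- Suppose $\beta\ell\ge k-\frac12$. By (3), we have $\ell\ge\iota(k)$, and the second set is $(0,k+D]$. So the total coefficient of $m_\ell$ is $Z_\ell=k+D-\beta\ell$. ∎

### 4.2 Amortized Analysis

The next lemma bounds the cost of serving the requests, and the one after it bounds the new potential.

**Lemma 4.** $\;\sum_{i=1}^k d(x_i,r_i)\le\Phi-D\cdot d(x_k,o_1)+S+\sum_{\ell=1}^k(k-\ell)\,m_\ell$.

*Proof.* By (1), $d(x_i,r_i)\le d(x_i,o_1)+\sum_{\ell<i}m_\ell+s_i$. Sum this over $i$, and use $\sum_i d(x_i,o_1)=\Phi-D\cdot d(x_k,o_1)$. ∎

**Lemma 5.** $\;\Phi'\le\mathrm{fit}(y)+\beta S+\sum_{\ell=1}^k\beta\ell\, m_\ell$.

*Proof.* By (2) and (1),
$$\Phi'=\sum_{i,j}\gamma_{ij}\,d(y_j,o_{k+1})\le\sum_{i,j}\gamma_{ij}\Big(d(y_j,r_i)+s_i+\sum_{\ell=i}^k m_\ell\Big).$$
The claim follows because $\sum_j\gamma_{ij}=\beta$ for every $i$. ∎

**Lemma 6.** $\;C+\Phi'-\Phi\le R(k,D)\cdot(S+DM)$.

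*Proof.* Add the inequalities of Lemmas 3, 4 and 5. The terms $\mathrm{fit}(y)$ and $D\cdot d(x_k,o_1)$ cancel, and we obtain
$$C+\Phi'-\Phi\le(1+2\beta)\,S+\sum_{\ell=1}^k\big(k-\ell+\beta\ell+c_\ell\big)\,m_\ell .$$
The coefficient of $S$ is $1+2\beta=3+2D/k\le R(k,D)$.

To bound the coefficient of $m_\ell$, let $\ell^*=k/\beta$. Then
$$(\beta-1)\,\ell^*=k-\ell^*=\frac{kD}{k+D}.$$

- If $\beta\ell<k-\frac12$, then $\ell<\ell^*$, and the coefficient equals $k+D+(\beta-1)\ell+\frac12$.
- Otherwise $\ell\ge\ell^*-\frac12$, and the coefficient equals $k+D+(k-\ell)$.

In both cases the coefficient is at most
$$k+D+\frac{kD}{k+D}+\frac12\le D\cdot R(k,D).\qquad∎$$

### 4.3 Proof of Theorem 1

The potential at the end of a phase is the potential at the beginning of the next one. It is initially zero and always nonnegative. We sum Lemma 6 over all complete phases.

If the input ends with an incomplete phase, the moves of that phase have already been charged. As in Lemma 4, serving its requests costs at most $\Phi+S+kM$, where these quantities refer to the incomplete phase. This is at most $\Phi+R(k,D)\cdot(S+DM)$. Hence $\mathrm{PAR}(\sigma)\le R(k,D)\cdot\mathrm{OPT}(\sigma)$.

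**Finding parameters.** Let $f(u)=1+u+u/(u+1)$, so that the second term of $R(k,D)$ is $f(k/D)+1/(2D)$. Let $\tau\in(2.2143,\,2.2144)$ be the positive root of $\tau^3-4\tau-2=0$. This equation is equivalent to $3+2/\tau=f(\tau)$, and the common value is below $3.9033$.

Take $k=\lceil\tau D\rceil$. The first term of $R(k,D)$ is at most $3+2/\tau$. Since $f'(u)<1.1$ for $u\ge\tau$, the second term is at most $f(\tau)+1.6/D$.

For $k=2D$, the two terms are $4$ and $\frac{11}3+\frac1{2D}$. So $R(k,D)=4$ when $D\ge2$.

For $k=2D+1$, the first term is below $4$. The second is $3+\frac3{2D}+\frac{2D+1}{3D+1}$, which is below $4$ exactly when $2D^2>9D+3$, that is, when $D\ge5$. ∎

## 5 Lower Bound

Fix $D\ge2$ and write $L=L_D$. Since $3+\frac13<4-\frac1D<4$, we have $3<L<4\le2D$. Set $\delta=1/(L-3)$. We use the relations
$$3\delta+1=L\delta,\qquad D(1+2\delta)=L(D+\delta),\qquad L\le2D. \tag{4}$$
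The first is the definition of $\delta$. Multiplying the second by $L-3$ turns it into $DL^2-(4D-1)L+D=0$, which is the equation defining $L$.

### 5.1 The Graph

Fix a large integer $T$, the length of a round of the game.

**Histories.** A *history* of length $t\le T$ is a sequence of $t$ triples. The $i$-th triple consists of

- a *bit* $b_i\in\{0,1\}$,
- a *flag* $f_i\in\{0,1\}$, and
- a *mark* $\mu_i\in\{\bot,0,1,\dots,i-1\}$.

We write $h|_j$ for the prefix of $h$ of length $j$. We write $h\sqsubseteq g$ if $h$ is a prefix of $g$, possibly equal to $g$. A history of length $T$ is *complete*.

The prefix $h|_j$ is *marked in $h$* if $\mu_i=j$ for some triple of $h$. It is then also marked in every extension of $h$.

The *site* of $h$, written $\mathrm{site}(h)$, is $h|_i$ for the largest $i$ with $f_i=1$. If there is no such $i$, the site is the empty history.

**Vertices and edges.** The graph $G_T$ has two kinds of vertices.

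- Every history $h$ is a vertex, called a *terminal*. We put $\mathrm{word}(h)=h$.
- For every complete history $g$ and every $s\in\{\mathrm{site}(g|_t):0\le t\le T\}$, there is a vertex $(g,s)$, called a *hub*. Its word is $g$ and its site is $s$.

It also has two kinds of edges.

- Any two hubs with the same word are joined by a *link* of length $1$.
- For every complete $g$ and every $h\sqsubseteq g$, the terminal $h$ is joined to the hub $(g,\mathrm{site}(h))$ by a *spoke*. The spoke has length $2\delta$ if $h$ is marked in $g$, and length $\delta$ otherwise.

Our metric space is $G_T$ with shortest-path distances. Requests will be issued at terminals, and the offline page will stay at hubs. The following properties are immediate from the definitions.

**Observation 7.**

1. *The ends of a link have the same word. The ends of a spoke have the same site.*
2. *If a terminal $h$ is adjacent to a hub $v$, then $h\sqsubseteq\mathrm{word}(v)$.*
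3. *Every vertex $v$ satisfies $\mathrm{site}(v)\sqsubseteq\mathrm{word}(v)$.*

Every vertex can reach the empty history using at most two spokes and one link. So the diameter is at most $\Delta=8\delta+2$, which does not depend on $T$.

### 5.2 The Adversary

Fix a deterministic algorithm ALG. The input consists of *rounds* of $T$ steps. We describe one round, in which ALG may start at any vertex.

Let $r_0$ be the empty history. In step $t$, the adversary looks at the position $a_t$ of ALG. It obtains the request $r_t$ by appending one triple to $r_{t-1}$.

- **Flag.** It sets $f_t=1$ if and only if $\mathrm{site}(a_t)=\mathrm{site}(r_{t-1})$.
- **Mark.** If $a_t$ is a terminal with $a_t\sqsubseteq r_{t-1}$ that is not yet marked in $r_{t-1}$, it sets $\mu_t$ to the length of $a_t$. Otherwise it sets $\mu_t=\bot$.
- **Bit.** It chooses $b_t$ so that $r_t\not\sqsubseteq\mathrm{word}(a_t)$. This is possible, since at most one of the two candidates for $r_t$ is a prefix of a given word.

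These rules ensure the following in every step.

**Observation 8.**

1. $r_t\not\sqsubseteq\mathrm{word}(a_t)$.
2. $\mathrm{site}(a_t)\ne\mathrm{site}(r_t)$.
3. *If $a_t$ is a terminal and a proper prefix of $r_t$, then $a_t$ is marked in $r_t$.*

*Proof.* Parts 1 and 3 restate the rules. For part 2, if $f_t=0$ then $\mathrm{site}(r_t)=\mathrm{site}(r_{t-1})\ne\mathrm{site}(a_t)$. If $f_t=1$, then $\mathrm{site}(r_t)=r_t$ has length $t$, while $\mathrm{site}(a_t)=\mathrm{site}(r_{t-1})$ is shorter. ∎

Let $p$ be the number of steps of the round with $f_t=1$. Let $q$ be the number of steps with $\mu_t\ne\bot$. Put $N=\max\{p,q\}$.

### 5.3 Cost of the Online Algorithm

**Lemma 9.** *In every step, $d(a_t,r_t)\ge3\delta+1$.*

*Proof.* By Observation 8(1), $a_t\ne r_t$. Take a shortest path from $a_t$ to $r_t$. Its ends have different sites and spokes preserve sites, so it contains a link. It remains to show that its spokes have total length at least $3\delta$.

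The last edge of the path is a spoke from a hub whose word $g$ satisfies $r_t\sqsubseteq g$. By Observation 8(1), $a_t$ is not a hub with word $g$. Follow the path backwards until it leaves the set of hubs with word $g$. Since links preserve words, it leaves by a second spoke, to a terminal $u\sqsubseteq g$ with $u\ne r_t$.

- If $u\ne a_t$, the path has another edge at $u$. All edges at a terminal are spokes, so this is a third spoke.
- If $u=a_t$, then $a_t$ and $r_t$ are both prefixes of $g$. By Observation 8(1), $a_t$ is a proper prefix of $r_t$. It is therefore marked in $r_t$, and hence in $g$. So the second spoke has length $2\delta$. ∎

**Lemma 10.** *During the round, ALG moves the page by a total distance of at least $p+2\delta N-(3\delta+1)$.*

*Proof.* Join $a_1,a_2,\dots,a_T$ by shortest paths to obtain a walk $W$. Call a traversal of a spoke a *departure* if it goes from a terminal to a hub, and an *arrival* otherwise.

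Let $t<t'$ be two consecutive steps with flag $1$. Then $\mathrm{site}(r_{t'-1})=r_t$, so the flag rule gives $\mathrm{site}(a_{t'})=r_t$. Consider the part of $W$ from $a_t$ to $a_{t'}$.

- By Observation 8(2), $\mathrm{site}(a_t)\ne r_t$. So this part contains a link.
- By Observation 7(3), $r_t\sqsubseteq\mathrm{word}(a_{t'})$, whereas $r_t\not\sqsubseteq\mathrm{word}(a_t)$. So this part contains an edge from a vertex whose word does not extend $r_t$ to a vertex whose word does. By Observation 7(1) this edge is not a link, and by Observation 7(2) it is not an arrival. Hence it is a departure.

These parts of $W$ do not overlap. So $W$ contains at least $p-1$ links and at least $p-1$ departures.

The $q$ marked terminals are distinct, and $W$ visits all of them. So $W$ also contains at least $q-1$ departures.

Thus there are at least $N-1$ departures, with an arrival between any two consecutive ones. This gives at least $2N-3$ traversals of spokes. The length of $W$ is therefore at least $(p-1)+(2N-3)\delta$. ∎

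### 5.4 Cost of the Offline Algorithm

Define
$$B=\delta T+\delta q+Dp .$$

**Lemma 11.** *From any starting vertex, the round can be served offline at cost at most $B+(D+1)\Delta$.*

*Proof.* Let $g=r_T$. Serve $r_1$ from the starting vertex, and serve each later request $r_t$ from the hub $(g,\mathrm{site}(r_t))$.

The first request and the first move cost at most $(D+1)\Delta$ together. Every later move follows one link and corresponds to a step with flag $1$, so these moves cost at most $Dp$. Every later request costs at most $\delta$, plus another $\delta$ if it is marked in $g$. At most $q$ requests are marked. ∎

### 5.5 Proof of Theorem 2

By (4) and $q\le N$,
$$
\begin{aligned}
L\,(Dp+\delta q)&\le L(D+\delta)\,p+L\delta\,(N-p)\\
&\le D(1+2\delta)\,p+2D\delta\,(N-p)\\
&=D\,(p+2\delta N).
\end{aligned}
$$
Also $L\delta T=(3\delta+1)T$. By Lemmas 9 and 10, the cost of ALG in a round is at least
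$$(3\delta+1)\,T+D\,(p+2\delta N)-D(3\delta+1)\;\ge\;L\cdot B-D(3\delta+1).$$

Fix $c$ with $1\le c<L$, and let $\sigma$ consist of $n$ rounds. As ALG is deterministic, $\sigma$ is a fixed input. Lemma 11 applies to each round, and each round has $B\ge\delta T$. Hence
$$\mathrm{ALG}(\sigma)-c\cdot\mathrm{OPT}(\sigma)\;\ge\; n\cdot\Big((L-c)\,\delta T-D(3\delta+1)-c\,(D+1)\Delta\Big).$$
Choose $T$, depending only on $c$ and $D$, so that the expression in parentheses is positive. The right-hand side then grows without bound with $n$. So no deterministic algorithm is $c$-competitive on $G_T$.

Finally, $L+1/L=4$ has larger root $2+\sqrt3$, and $L+1/L$ has derivative at least $8/9$ for $L\ge3$. This gives $L_D=2+\sqrt3-O(1/D)$. ∎

## 6 Final Remarks

We have not determined the exact ratio, but the remaining gap comes from a single term. With $k=uD$ and $D\to\infty$, Theorem 1 gives
$$\max\Big\{3+\frac2u,\;\;1+u+\frac u{u+1}\Big\}.$$
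Without the summand $u/(u+1)$, the minimum would be attained at $u=1+\sqrt3$ and would equal $2+\sqrt3$, matching Theorem 2. The summand arises when OPT moves shortly before the end of a phase, too late for the next plan to follow it. Variable phase lengths, as in [5], or plans that are revised during their replay might reduce this loss. We do not know whether $\rho(D)$ tends to $2+\sqrt3$.

Our results do not improve the bounds for $D=1$, and they give no new bound for List Update. A List Update request is served for free by a whole set of configurations, whereas Lemma 5 uses the fact that a request is a single point. It would be interesting to find an analogue of replaying for the model with swap cost $d$ asked about in [4].

## A Algorithms That Move Only to Requested Points

Call an algorithm *request-bound* if it always keeps the page at the starting point or at a point that has already been requested. Westbrook's randomized algorithms [13] are of this kind. Deterministic algorithms of this kind cannot match Theorem 1.

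**Proposition 12.** *For every $D\ge4$ and every $c<4$, there is a finite metric space on which no deterministic request-bound algorithm is $c$-competitive.*

*Proof.* We modify the construction of Section 5. Allow only histories in which all flags are $0$. Each complete history then has one hub, and there are no links. Give the spoke between $h$ and the hub of $g$ length $3$ if $h$ is marked in $g$, and length $1$ otherwise. The graph is bipartite and has diameter at most $12$.

The page starts at the empty history, so a request-bound algorithm always occupies a terminal. The adversary chooses marks and bits as before, and parts 1 and 3 of Observation 8 still hold.

Every path from $a_t$ to $r_t$ has a positive even number of spokes. If it has two, then $a_t$ is a marked proper prefix of $r_t$, as in Lemma 9, and the first spoke has length $3$. In all cases $d(a_t,r_t)\ge4$.

In a round with $q$ marks, the algorithm visits at least $q$ distinct terminals, and distinct terminals are at distance at least $2$. Its cost in the round is thus at least
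$$4T+2D(q-1)\ge4\,(T+2q)-2D .$$
An offline algorithm that moves to the hub of $r_T$ after the first request pays at most $T+2q+12(D+1)$. Taking $T$ large and repeating rounds, as in Section 5.5, completes the proof. ∎
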